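\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Ts}{\mathit{Ts}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\Ptr}{\mathit{PtrReg}}
\newcommand{\Ind}{\mathit{IndReg}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tok}{\mathrm{tok}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\title{Exponential Size Lower Bounds for DAG-Like OBDD Refutations that Use Polynomially Many Variable Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct CNFs of size $N$ for which every DAG-like OBDD refutation has size $2^{N^{\Omega(1)}}$, even if it uses $N^{\Omega(1)}$ different variable orderings and moves between them as often as it likes. The bound holds for all sound rules with two premises, so it covers conjunction, quantifier elimination, weakening and dynamic reordering. Earlier published bounds with weakening handle one ordering in the DAG-like case and logarithmically many in the tree-like case. The same CNFs have polynomial-size tree-like refutations once the number of orderings is unrestricted. Hence dynamic reordering can shorten refutations exponentially, where a quasipolynomial gap was known, and the number of orderings gives an infinite hierarchy with exponential gaps.
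\end{abstract}

\section{Introduction}

An ordered binary decision diagram (OBDD)~\cite{bryant} reads its variables in a fixed order, and its size can depend exponentially on that order. OBDD packages therefore change the ordering during a computation~\cite{rudell}. Lower bounds for OBDD-based satisfiability algorithms, on the other hand, come mostly from communication complexity. They cut the ordering into pieces and give the pieces to different players, and a change of ordering destroys the cut.

Segerlind~\cite{seg07} proved an exponential lower bound for tree-like OBDD refutations under every static ordering. He asked for a bound on DAG-like refutations, for a bound that survives dynamic reordering, and for a formal comparison of dynamic and static orderings. We prove a bound that is DAG-like and survives polynomially many orderings, and we show that the gap between dynamic and static orderings is exponential. We do not obtain a lower bound for refutations with no limit on the number of orderings.

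\subsection{Static and Dynamic Orderings in OBDD Proofs}

{\bf Static orderings.} In the system of Atserias, Kolaitis and Vardi~\cite{akv}, each line is an OBDD and all lines share one ordering. New lines arise by conjunction and by weakening, which includes existential quantification. The system simulates resolution and cutting planes with small coefficients, and it can carry out Gaussian elimination. Kraj\'{\i}\v{c}ek~\cite{krajicek} proved an exponential lower bound for its DAG-like version, valid for every choice of the ordering.

\medskip\noindent
{\bf Dynamic orderings.} Itsykson, Knop, Romashchenko and Sokolov~\cite{ikrs} added a rule that replaces an OBDD by an equivalent one in another ordering. They proved lower bounds for refutations that use this rule but not weakening. To approach the system with both rules, Buss, Itsykson, Knop, Riazanov and Sokolov~\cite{bikrs} proposed counting the different orderings that occur in a refutation. That is the measure studied here.

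\subsection{The Result and Comparisons with Earlier Work}

For infinitely many $n$ and every $R\ge2$ we define a CNF $\Ind_{n,R}$ of size $(nR)^{O(1)}$ with two properties.
\begin{enumerate}
\item Every DAG-like refutation that uses at most $R$ orderings has size $2^{\Omega(n)}$, where the constant is independent of $R$ (Theorem~\ref{thm:lower}).
\item There is a tree-like refutation of size $(nR)^{O(1)}$ that uses $(nR)^{O(1)}$ orderings (Theorem~\ref{thm:upper}).
\end{enumerate}
With $R=n$ and $N$ the size of the CNF, there is a constant $\epsilon>0$ such that $N^\epsilon$ orderings force size $2^{\Omega(N^\epsilon)}$.

The closest earlier result is in~\cite{bikrs}. It gives an exponential bound for \emph{tree-like} refutations with $\epsilon\log n$ orderings, where $n$ is the number of variables. Its proof rests on multiparty communication complexity, and the logarithmic limit is the familiar one from that subject. Theorem~\ref{thm:lower} removes the tree-like restriction and raises the number of orderings from logarithmic to polynomial. We know of no published DAG-like bound with weakening for even two orderings. Our exponent $\epsilon$ is small, so for a single ordering the theorem does not improve the known bounds.

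Buss, Itsykson, Knop and Sokolov~\cite{biks} showed that reordering makes the system stronger, by a quasipolynomial separation. Berkholz and Micun~\cite{bm} recently extended that separation to structured circuits. Theorems~\ref{thm:lower} and~\ref{thm:upper} make the separation for OBDDs exponential. It holds even when the side with unlimited reordering is tree-like and the other side is DAG-like with polynomially many orderings.

The lower bound applies to a natural reordering policy. Suppose that an algorithm derives OBDDs from the clauses by these rules, keeps them all in one ordering, and reorders only when its peak node count has doubled since the previous reordering. A run of length $T$ then yields a refutation of size $T^{O(1)}$ with at most $1+\log T$ orderings. On $\Ind_{n,n}$, either this number exceeds $n$ or Theorem~\ref{thm:lower} applies. In both cases $T\ge2^{\Omega(n)}$, however well the orderings are chosen.

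\subsection{The Technique and its Comparison with Earlier Work}

We use an adversary who walks from the last line of a refutation towards the clauses while holding an assignment that falsifies the current line. He has to keep modifying the assignment so that he never arrives at a clause. For one ordering, the lifting method of Garg, G\"o\"os, Kamath and Sokolov~\cite{ggks} shows how to do this; see~\cite{ir} for its use with OBDDs. One first discards the few partial assignments that the refutation can confine to a very small set. What remains is a product set with enough room to move. With several orderings, the discarded sets refer to incompatible splits of the variables, and the remainder is no longer a product.

Our remedy is to keep the orderings from interfering. Each triple of orderings receives a \emph{private region}, a set of variables that is an interval in all three. At an inference among these orderings, the adversary modifies this region and nothing else. The regions are disjoint, so each one can be pruned separately.

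For this to work, every region must be able to change every variable of the underlying contradiction, and it must be able to do so indefinitely. Taking the parity of one bit from each region would achieve this, but the CNF would be exponentially large in the number of regions. We instead let each underlying variable be a shared register whose value is the one written most recently. Bounded time-stamps, in the spirit of Israeli and Li~\cite{il}, identify the most recent writer with a polynomial number of clauses. The private regions and this use of time-stamps are the new ingredients.

The other ingredients are borrowed. Pairwise independent permutations defeat the choice of ordering, as in~\cite{seg07}, and they were combined with substitution of disjunctions in~\cite{seg08,biks}. Our pointers are the indexing gadget of Raz and McKenzie~\cite{rm}. The pointer lemma (Lemma~\ref{lem:pointer}) adapts the pruning of~\cite{ggks} and the sunflower argument of Lovett, Meka, Mertz, Pitassi and Zhang~\cite{lmmpz} to a fixed random choice of pointers.

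\subsection{Outline of this Article}

Sections~\ref{sec:background} and~\ref{sec:system} give background and define the proof system, and Section~\ref{sec:cnf} defines the CNF. Section~\ref{sec:regions} finds the private regions. Section~\ref{sec:sets} extracts from a refutation a family of sets for each region and states the pointer lemma. Section~\ref{sec:adversary} proves the lower bound from that lemma, which is proved in Section~\ref{sec:pointer}. The short refutations are in Section~\ref{sec:upper}.

\subsection{Open Questions}

The main question left by this article is to prove an exponential DAG-like bound with no limit on the number of orderings. By Theorem~\ref{thm:upper}, a different CNF is needed. One can also ask how fine the hierarchy is: can $R+1$ orderings be exponentially better than $R$ for every $R$? Finally, our method says nothing about random $3$-CNFs or compressed resolution, the other two topics raised in~\cite{seg07}.

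\section{Notation and Background}\label{sec:background}

We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$. The size of a CNF is its number of literal occurrences. A quantity is \emph{polynomial} if it is at most $(nR)^{O(1)}$, with an absolute constant in the exponent. A decision tree for a subset of a product $\prod_e\Sigma_e$ decides membership by querying whole coordinates.

We use two published results. The first combines the width lower bound for Tseitin formulas on $3$-regular expanders with the game characterization of width.

\begin{theorem}[\cite{bw,ad}]\label{thm:tseitin}
There is a constant $\delta>0$ such that for infinitely many $n$ the following holds. There is a system of $2n/3$ linear equations modulo $2$ in $z_1,\dots,z_n$, each in three variables, whose sum is $0=1$. Let $\Ts_n$ be the $3$-CNF that expresses each equation by four clauses. Then there is a nonempty family $\cH$ of partial assignments such that:
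\begin{enumerate}
\item No member of $\cH$ falsifies a clause of $\Ts_n$.
\item Every restriction of a member of $\cH$ is in $\cH$.
\item If $\rho\in\cH$ sets fewer than $\delta n$ variables and does not set $z_i$, then $\rho$ has an extension in $\cH$ that also sets $z_i$.
\end{enumerate}
\end{theorem}

Throughout, $n$ is one of these values and $w=\lfloor\delta n/3\rfloor\ge1$.

A family $\cF$ of sets is \emph{$\eta$-small} if there is a family $\cG$ with $\sum_{g\in\cG}\eta^{|g|}\le1/2$ such that every member of $\cF$ contains a member of $\cG$.

\begin{theorem}[Park and Pham~\cite{pp}]\label{thm:pp}
There is a constant $\kappa\ge1$ with the following property. Let $\cF$ be a family of nonempty subsets of a finite set $X$, each of size at most $c$, where $c\ge2$. Suppose that $\cF$ is not $\eta$-small and that $\kappa\eta\log c\le1$. Choose each element of $X$ independently with probability $\kappa\eta\log c$. Then the chosen set contains a member of $\cF$ with probability at least $1/2$.
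\end{theorem}

\section{OBDD Refutations with Reordering}\label{sec:system}

An \emph{OBDD} with respect to an ordering $\pi$ of the variables is a branching program with sinks labeled $0$ and $1$ in which every path queries variables in strictly increasing $\pi$-order. Its size is its number of nodes. Fixing some variables gives an OBDD for the restricted function, in the induced ordering and of no greater size. The conjunction of two OBDDs in the same ordering has size at most the product of their sizes.

\begin{definition}
A \emph{line} is an ordering together with an OBDD that respects it. An \emph{OBDD refutation} of a CNF is a sequence of lines, the last of which consists of the sink $0$ alone. Each line represents a clause of the CNF or follows from earlier lines by one of these rules.
\begin{description}
\item[Conjunction:] from $f_1$ and $f_2$ infer $f_1\wedge f_2$, all in the same ordering.
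\item[Weakening:] from $f$ infer any function implied by $f$, in the same ordering.
\item[Reordering:] from $f$ infer the same function in another ordering.
\end{description}
The \emph{size} of the refutation is the total number of nodes in its lines. It is \emph{tree-like} if each line is used at most once as a premise. It \emph{uses at most $R$ orderings} if at most $R$ different orderings occur in its lines.
\end{definition}

The lower bound holds for a more liberal notion. In a \emph{semantic refutation}, each line represents a clause or is implied by the conjunction of two earlier lines, not necessarily distinct. The three lines of an inference may have three different orderings. Every OBDD refutation is a semantic refutation.

\section{The Difficult CNF: Time-Stamped Registers}\label{sec:cnf}

Fix $R\ge2$ and put $Q=R^3$. We build the CNF in three steps.

\subsection{The CNF $\Reg$}

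Each variable $z_i$ of $\Ts_n$ is replaced by a \emph{register} $i$, shared among $Q$ \emph{writers}. In each register a writer holds a \emph{token} $(a,b)$, which consists of a \emph{name} $a\in[Q]$ and a bit $b$. A writer may also \emph{veto} names of other writers. There are two kinds of variables.
\begin{enumerate}
\item The \emph{token variable} $t^i_{q,a,b}$ says that writer $q$ holds $(a,b)$ in register $i$. It is \emph{owned} by $q$.
\item For $p\ne q$, the \emph{veto variable} $v^i_{p,q,a}$ says that writer $p$ vetoes the name $a$ of writer $q$ in register $i$. It is owned by $p$.
\end{enumerate}
Let $V$ be the set of these variables. An assignment to $V$ is a \emph{state}. The clauses of $\Reg$ are the following, for all values of the indices, with $p,q,r$ distinct.
\begin{enumerate}
\item (Every writer holds a token.) $\bigvee_{a,b}t^i_{q,a,b}$.
\item (Vetoes are antisymmetric.) $\neg t^i_{p,a,b}\vee\neg t^i_{q,a',b'}\vee\neg v^i_{p,q,a'}\vee\neg v^i_{q,p,a}$.
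\item (Vetoes are transitive.) $\neg t^i_{q,a,b}\vee\neg t^i_{r,a',b'}\vee\neg v^i_{p,q,a}\vee\neg v^i_{q,r,a'}\vee v^i_{p,r,a'}$.
\item (Unvetoed tokens satisfy $\Ts_n$.) For each clause of $\Ts_n$, say the one falsified by $z_{i_1}=b_1$, $z_{i_2}=b_2$, $z_{i_3}=b_3$, and for all writers $q_1,q_2,q_3$ and names $a_1,a_2,a_3$:
\[
\bigvee_{j=1}^3\Bigl(\neg t^{i_j}_{q_j,a_j,b_j}\vee\bigvee_{p\ne q_j}v^{i_j}_{p,q_j,a_j}\Bigr).
\]
\end{enumerate}
Each clause has at most four negative literals. The CNF is unsatisfiable. Indeed, choose one token for each writer in each register. Types 2 and 3 make the vetoes between these tokens a strict partial order, so every register has an unvetoed token. By type 4, the bits of these tokens satisfy $\Ts_n$.

\begin{definition}
A state $\lambda$ is \emph{legal} if the following hold in every register $i$.
\begin{enumerate}
\item Each writer $q$ holds exactly one token $(a_q,b_q)$.
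\item For $p\ne q$, writer $p$ vetoes at most one name of $q$.
\item The relation $p\succ q$, defined by $v^i_{p,q,a_q}=1$, is a strict linear order on the writers.
\end{enumerate}
The \emph{value} of register $i$ is the bit $b_q$ of the greatest writer $q$. The values of all registers form an assignment $\val(\lambda)$ to $z_1,\dots,z_n$.
\end{definition}

\begin{lemma}\label{lem:register}
Legal states exist, and every legal state $\lambda$ has the following properties.
\begin{enumerate}
\item[(a)] If $\lambda$ falsifies a clause of $\Reg$, then that clause has type 4, and $\val(\lambda)$ falsifies the clause of $\Ts_n$ from which it came.
\item[(b)] For every writer $q$, register $i$ and bit $b$, there is a legal state in which register $i$ has value $b$ and which differs from $\lambda$ only in variables of register $i$ owned by $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a legal state, give every writer the token $(1,0)$ and let $p$ veto only the name $1$ of each $q<p$.

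Clauses of types 1--3 hold in a legal state by definition. If a clause of type 4 is false, then each $q_j$ holds $(a_j,b_j)$ and is the greatest writer in register $i_j$. This proves (a).

For (b), the other $Q-1$ writers veto at most $Q-1$ names of $q$, so some name $a$ of $q$ is unvetoed. Give $q$ the token $(a,b)$, and let $q$ veto exactly the current name of each other writer. Now $q$ is greatest, and the order among the other writers is unchanged.
\end{proof}

We describe the change in (b) by saying that \emph{$q$ writes $b$ to register $i$}.

\subsection{The CNF $\Ptr$}

We introduce \emph{pointers}. Each is a string of $\log m$ new variables and has a value in $[m]$. There is a pointer for each pair $(i,q)$, which governs the variables $t^i_{q,a,b}$ for all $a$ and $b$. There is also a pointer for each triple $(i,q,a)$, which governs the variables $v^i_{p,q,a}$ for all $p$. The variables of any clause of $\Reg$ are governed by at most six pointers.

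Each $u\in V$ is replaced by \emph{data variables} $(u,\xi,\ell)$, with $\xi\in[m]$ and $\ell\in[L]$. An assignment to the pointers and data variables is \emph{read} as the state
\[
u=\bigvee_{\ell\in[L]}(u,x(u),\ell),
\]
where $x(u)$ is the value of the pointer that governs $u$.

Take a clause $\Gamma$ of $\Reg$, values $x$ for the pointers that govern its variables, and an index $\ell_u\in[L]$ for each variable $u$ negated in $\Gamma$. For each such choice, $\Ptr$ has the clause
\[
(\text{these pointers do not have the values }x)\ \vee\bigvee_{u\text{ positive in }\Gamma}\ \bigvee_{\ell\in[L]}(u,x(u),\ell)\ \vee\bigvee_{u\text{ negated in }\Gamma}\neg(u,x(u),\ell_u).
\]
An assignment satisfies all the clauses obtained from $\Gamma$ exactly when the state read from it satisfies $\Gamma$.

We now fix the parameters. Put $c=n(1+Q(Q-1))$ and $D=2Q$. Let $m$ be the least power of two such that
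\begin{equation}\label{eq:params}
m\ge\frac{8QD}{\eta},\qquad\text{where}\quad \eta=\frac{1}{\kappa D(\tau+1)\log c}\quad\text{and}\quad\tau=w+3+\lceil w\log(cmD+1)\rceil .
\end{equation}
Since $\tau$ grows only logarithmically with $m$, this $m$ is polynomial. Let $K$ be the least power of two that is at least $16Q^2$ and at least the number of pointer bits. Finally, let $L=128QK^3|V|m$.

\subsection{The CNF $\Ind$}

Let $\FF$ be the smallest field of characteristic two with at least $|V|mL$ elements. Identify the data variables with distinct elements of $\FF$. The variables of $\Ind=\Ind_{n,R}$ are the pointer bits, a \emph{pool variable} $y_\alpha$ for each $\alpha\in\FF$, and $2\log|\FF|$ \emph{selector} bits that encode a pair $s=(s_1,s_2)\in\FF^2$. Define a permutation of $\FF$ by $\sigma_s(\alpha)=s_1\alpha+s_2$ if $s_1\ne0$, and let $\sigma_s$ be the identity otherwise.

For each $s$ and each clause $B$ of $\Ptr$, the CNF $\Ind$ has the clause
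\[
(\text{the selector is not }s)\vee B^s,
\]
where $B^s$ is $B$ with each data variable $d$ replaced by $y_{\sigma_s(d)}$. This CNF is unsatisfiable. It has polynomial size, because each clause of $\Reg$ gives rise to at most $|\FF|^2m^6L^4$ clauses.

\section{Variable Orderings and Private Regions}\label{sec:regions}

Let $\pi_1,\dots,\pi_R$ be orderings of the variables of $\Ind$. Identify the $Q=R^3$ writers with the triples of these orderings. A writer \emph{serves} the orderings in its triple.

\begin{lemma}\label{lem:regions}
There are a selector value $s$ and indices $\ell(u,\xi)\in[L]$, for $u\in V$ and $\xi\in[m]$, with the following property. Call the pool variable $y_{\sigma_s(u,\xi,\ell(u,\xi))}$ \emph{live}, and say that it belongs to the owner of $u$. In every ordering served by a writer $q$, no pointer bit and no live variable of another writer lies between two live variables of $q$.
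\end{lemma}

\begin{proof}
In each ordering, list the pool variables in order. Cut the list at the position of every pointer bit, and also after every $(|\FF|/K)$-th pool variable. This divides the pool into at most $2K$ \emph{pieces}, each of size at most $|\FF|/K$.

For each writer $q$, choose a pool variable $\gamma_q$ uniformly and independently. Consider the pieces that contain $\gamma_q$ in the three orderings served by $q$. Let $H_q$ be their union and $Z_q$ their intersection. Thus $|H_q|\le3|\FF|/K$.

The possible values of $Z_q$ partition the pool into at most $8K^3$ sets, so
\[
\Pr\bigl[\,|Z_q|<|\FF|/(32QK^3)\,\bigr]\le 1/(4Q).
\]
Given $Z_q$, the variable $\gamma_q$ is uniform in $Z_q$ and independent of the sets $H_p$ with $p\ne q$. The expected fraction of $Z_q$ covered by those sets is therefore $\Pr[\gamma_q\in\bigcup_{p\ne q}H_p]\le3Q/K$. By Markov's inequality, this fraction exceeds $1/2$ with probability at most $6Q/K$. Summing over $q$ gives a failure probability of at most $1/4+6Q^2/K<1$. So we can fix the $\gamma_q$ in such a way that every set
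\[
Z_q'=Z_q\setminus\bigcup_{p\ne q}H_p
\]
has density at least $\zeta=1/(64QK^3)$ in the pool.

Now choose $s$ uniformly subject to $s_1\ne0$. Then $\sigma_s$ sends any two distinct points to a uniformly random pair of distinct points. Fix $(u,\xi)$, let $q$ own $u$, and count the indices $\ell$ for which $y_{\sigma_s(u,\xi,\ell)}\in Z'_q$. This count has mean at least $\zeta L=2|V|m$. Its variance is at most its mean, since its indicators are pairwise negatively correlated. By Chebyshev's inequality, it is zero with probability at most $1/(2|V|m)$. Hence for some $s$ we can choose every $\ell(u,\xi)$ so that all live variables of each writer $q$ lie in $Z_q'$.

In an ordering served by $q$, the live variables of $q$ then lie in a single piece. No pointer bit separates two members of a piece, and every pool variable between two members is itself a member. The piece is contained in $H_q$, so it contains no live variable of another writer.
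\end{proof}

\section{From a Refutation to Families of Sets}\label{sec:sets}

In this section and the next we assume, for a contradiction, that $\Ind$ has a semantic refutation of size $S\le2^{w/6}$ whose orderings are among $\pi_1,\dots,\pi_R$.

Apply Lemma~\ref{lem:regions}. In every line, set the selector to $s$ and set all pool variables that are not live to $0$. From now on, ``line'' means a restricted line. The inferences remain sound. The remaining variables are the pointer bits and one live variable for each pair $(u,\xi)$. We call the set of live variables of $q$ its \emph{region}. In each ordering served by $q$, the region is an interval of the remaining variables.

An assignment $A$ to the remaining variables is read as a state $\lambda(A)$, in which $u$ takes the value of the live variable for $(u,x(u))$. If $A$ falsifies a restricted clause, then $\lambda(A)$ falsifies the clause of $\Reg$ from which it came.

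\subsection{Cells and Classes}

Group the variables of $V$ owned by $q$ into \emph{cells}. In each register, the $2Q$ token variables of $q$ form one cell, whose \emph{alphabet} is the set of unit vectors of length $2Q$. Each veto variable owned by $q$ is a cell by itself, with alphabet $\{0,1\}$. So $q$ has $c$ cells, and each cell $e$ has an alphabet $\Sigma_e$ of size at most $D$. Each cell is governed by one pointer, and \emph{different cells of the same writer are governed by different pointers}.

The region of $q$ contains $m$ copies of each cell, one for each $\xi\in[m]$. We call these copies \emph{slots}. Put
\[
\Lambda_q=\prod_e\Sigma_e,\qquad\Omega_q=\prod_e\Sigma_e^m,
\]
with products over the cells of $q$. A legal state $\lambda$ has a component $\lambda_q\in\Lambda_q$, and a member of $\Omega_q$ is an assignment to the region of $q$.

Given pointer values, let $x_e$ be the value of the pointer that governs $e$. For $y\in\Omega_q$, let $y_x\in\Lambda_q$ be the tuple whose $e$-th entry is the symbol in slot $(e,x_e)$. For $Y\subseteq\Omega_q$, let $Y_x=\{y_x:y\in Y\}$.

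We consider only assignments $A$ whose part $A_q$ in each region lies in $\Omega_q$. When $q$ is understood, $A[y]$ denotes $A$ with $A_q$ replaced by $y$.

\begin{definition}
Let $f$ be a line whose ordering is served by $q$. For a node $g$ of $f$ and $y\in\Omega_q$, let $g\cdot y$ be the node reached from $g$ by following $y$ for as long as the current node queries a variable in the region of $q$. For nodes $g,h$ of $f$, put
\[
C(g,h)=\{y\in\Omega_q:g\cdot y=h\}.
\]
The \emph{entry node} of $A$ in $f$ is the first node on the path of $A$ that does not query a variable preceding the region. If $g$ is this node, the \emph{class} of $A$ is $C_q(f,A)=C(g,g\cdot A_q)$.
\end{definition}

\begin{lemma}\label{lem:class}
If $y\in C_q(f,A)$, then $f(A[y])=f(A)$. Moreover, $C_p(f,A[y])=C_p(f,A)$ for every writer $p$ that serves the ordering of $f$.
\end{lemma}

\begin{proof}
The region of $q$ is an interval. So the paths of $A$ and $A[y]$ agree up to the entry node $g$, and they agree again from $g\cdot A_q=g\cdot y$ onward. This gives the first claim and the case $p=q$. For $p\ne q$, the region of $p$ lies entirely before or entirely after that of $q$. Its entry node is therefore on a common part of the two paths, and its content is unchanged.
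\end{proof}

Assign each inference to a writer whose triple consists of the orderings of the conclusion and the two premises. Regard the nodes of different lines as distinct, and fix a linear order on pairs of nodes. The family $\cY_q$ consists of the following subsets of $\Omega_q$.
\begin{enumerate}
\item The sets $C(g,h)$, for all lines whose ordering is served by $q$.
\item For each inference of $f$ from $f_1,f_2$ assigned to $q$, all nodes $g,h$ of $f$, and all nodes $g_j,h_j$ of $f_j$, the two sets
\begin{equation}\label{eq:E}
\begin{split}
E^{=}(h_1,h_2)&=\{y\in C(g,h):(g_1\cdot y,\,g_2\cdot y)=(h_1,h_2)\},\\
E^{\ge}(h_1,h_2)&=\{y\in C(g,h):(g_1\cdot y,\,g_2\cdot y)\ge(h_1,h_2)\}.
\end{split}
\end{equation}
The notation suppresses $g,h,g_1,g_2$.
\end{enumerate}
Thus $|\cY_q|\le S^2+2S^6\le2^{w+2}$. The family $\cY_q$ is defined without reference to the values of the pointers.

\subsection{Fixing the Pointers}

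\begin{lemma}[Pointer lemma; proof in Section~\ref{sec:pointer}]\label{lem:pointer}
Let $\cY$ be a family of at most $2^{w+2}$ subsets of $\Omega_q$. There is a set $U\subseteq\Omega_q$ such that, for uniformly random $x\in[m]^c$, both of the following hold with probability at least $1-1/(2Q)$.
\begin{enumerate}
\item[(a)] $U_x=\Lambda_q$.
\item[(b)] For every $Y\in\cY$, the set $(Y\cap U)_x\subseteq\Lambda_q$ has a decision tree that queries at most $w$ cells on each branch.
\end{enumerate}
\end{lemma}

Apply the lemma to each family $\cY_q$ to obtain a set $U_q$. Choose the values of all pointers independently and uniformly. The cells of one writer have different pointers, so each writer sees a uniform element of $[m]^c$. By a union bound, some choice $x$ satisfies (a) and (b) for all $Q$ writers. We fix this $x$, and abbreviate
\[
\widehat Y=(Y\cap U_q)_x\qquad\text{for }Y\subseteq\Omega_q .
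\]

\section{The Adversary and the Lower Bound}\label{sec:adversary}

\begin{definition}
A \emph{position} is an assignment $A$ in which the pointers have the values $x$, $A_q\in U_q$ for every $q$, and $\lambda(A)$ is legal.

A set $Y\subseteq\Omega_q$ is \emph{safe at} a legal state $\lambda$ if there is a set $J$ of at most $w$ registers, called a \emph{witness}, such that:
\begin{enumerate}
\item The restriction $\val(\lambda)|_J$ is in $\cH$.
\item Every member of $\Lambda_q$ that agrees with $\lambda_q$ on the cells in the registers of $J$ lies in $\widehat Y$.
\end{enumerate}
\end{definition}

A safe set is nonempty, and it leaves $q$ free to write to any register outside $J$. We will use one operation repeatedly. Suppose that $\val(\lambda)|_I\in\cH$, where $|I|<3w$, and let $i\notin I$. By Theorem~\ref{thm:tseitin} and Lemma~\ref{lem:register}(b), any writer can write to register $i$ so that the new state $\lambda'$ has $\val(\lambda')|_{I\cup\{i\}}\in\cH$. We say that the writer \emph{adds $i$ to $I$}.

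\begin{lemma}[Splitting]\label{lem:split}
Let $Y\subseteq\Omega_q$ be safe at $\lambda$, and let $Y\subseteq Y^0\cup Y^1$ with $Y^0,Y^1\in\cY_q$. Then $Y^0$ or $Y^1$ is safe at some legal state obtained from $\lambda$ by writes of $q$.
\end{lemma}

\begin{proof}
Let $J$ be a witness for $Y$, and start with $I=J$. Run the decision tree for $\widehat{Y^0}$ and then the one for $\widehat{Y^1}$. When a tree queries a cell in a register outside $I$, writer $q$ first adds that register to $I$. Every query is answered from the current state. The trees make at most $2w$ queries in all, so $|I|\le3w$ throughout.

No register is written after it has entered $I$. Hence all answers agree with the final state $\lambda'$, and $\lambda'_q$ agrees with $\lambda_q$ on the registers of $J$. It follows that $\lambda'_q\in\widehat Y\subseteq\widehat{Y^0}\cup\widehat{Y^1}$, so one of the two trees has accepted. The registers queried by that tree form a witness at $\lambda'$ for its set.
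\end{proof}

The next lemma lets the adversary pass from one region to another. It is the step that requires every writer to be able to overwrite every register.

\begin{lemma}[Handover]\label{lem:handover}
Let $q$ and $p$ both serve the ordering of a line $f$. Let $A$ be a position such that $C_q(f,A)$ is safe at $\lambda(A)$. Then there is a position $A'$ with $f(A')=f(A)$ such that $C_p(f,A')$ is safe at $\lambda(A')$.
\end{lemma}

\begin{proof}
Assume $p\ne q$. Write $\lambda=\lambda(A)$ and $C=C_p(f,A)$, and let $J$ be a witness for $C_q(f,A)$. Since $A_p\in C\cap U_p$, the decision tree for $\widehat C$ accepts $\lambda_p$. Let $J'$ be the set of at most $w$ registers that it queries on this input.

Starting from $I=J$, let writer $q$ add the registers of $J'\setminus J$ to $I$, and call the resulting state $\lambda'$. These writes avoid $J$, so there is a $y\in C_q(f,A)\cap U_q$ with $y_x=\lambda'_q$. Then $A'=A[y]$ is a position with $\lambda(A')=\lambda'$. By Lemma~\ref{lem:class}, $f(A')=f(A)$ and $C_p(f,A')=C$. Finally, $\lambda'_p=\lambda_p$ and $\val(\lambda')|_{J'}\in\cH$, so $J'$ is a witness for $C$ at $\lambda'$.
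\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:lower}
For every $R\ge2$, every semantic refutation of $\Ind_{n,R}$ that uses at most $R$ orderings has size greater than $2^{w/6}$, where $w=\lfloor\delta n/3\rfloor$. In particular, this holds for DAG-like OBDD refutations with conjunction, weakening and reordering.
\end{theorem}

\begin{proof}
Suppose not, and carry out the construction of Section~\ref{sec:sets}. Call a line $f$ \emph{reached} if there are a position $A$ and a writer $q$ serving the ordering of $f$ such that $f(A)=0$ and $C_q(f,A)$ is safe at $\lambda(A)$. The following three claims are contradictory, since the earliest reached line can be neither derived nor a clause.

\medskip\noindent
{\bf The last line is reached.} Take a legal state $\lambda$. By Lemma~\ref{lem:pointer}(a), each writer $q$ has some $A_q\in U_q$ with $(A_q)_x=\lambda_q$. Together with $x$, these form a position $A$. The last line is the sink $0$, so $A$ falsifies it, and its class for any serving writer $q$ is $\Omega_q$. This class is safe with the empty witness, again by Lemma~\ref{lem:pointer}(a).

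\medskip\noindent
{\bf If a derived line is reached, so is one of its premises.} Let $f$ be derived from $f_1$ and $f_2$. By Lemma~\ref{lem:handover}, we may assume that $f$ is reached with the writer $q$ to which this inference is assigned. Let $A$ be the position, let $C_q(f,A)=C(g,h)$, and let $g_1,g_2$ be the entry nodes of $A$ in $f_1,f_2$. Consider the sets~\eqref{eq:E} for these nodes.

For the least pair $(h_1,h_2)$, the set $E^{\ge}(h_1,h_2)$ equals $C(g,h)$ and is therefore safe. Each set $E^{\ge}$ is the union of the set $E^{=}$ for the same pair and the set $E^{\ge}$ for the next pair. For the last pair, $E^{\ge}=E^{=}$. Repeated use of Lemma~\ref{lem:split} thus gives a pair $(h_1,h_2)$ such that $E=E^{=}(h_1,h_2)$ is safe at a state obtained from $\lambda(A)$ by writes of $q$.

Take any $y\in E$. By Lemma~\ref{lem:class}, $f(A[y])=0$, so $f_j(A[y])=0$ for some $j\in\{1,2\}$. The class $C_q(f_j,A[y])$ is $C(g_j,h_j)$. By Lemma~\ref{lem:class} again, $f_j(A[y'])=0$ for all $y'\in C(g_j,h_j)$.

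Since $E\subseteq C(g_j,h_j)$, we can apply Lemma~\ref{lem:split} with $Y^0=Y^1=C(g_j,h_j)$. It shows that $C(g_j,h_j)$ is safe at a legal state $\lambda'$ that differs from $\lambda(A)$ only in variables owned by $q$. Choose $y'\in C(g_j,h_j)\cap U_q$ with $y'_x=\lambda'_q$. Then $A[y']$ is a position with state $\lambda'$. It falsifies $f_j$, and its class is $C(g_j,h_j)$. So $f_j$ is reached.

\medskip\noindent
{\bf No clause is reached.} Suppose that a restricted clause $f$ is reached with $A$, $q$ and witness $J$. Then $\lambda(A)$ falsifies the clause of $\Reg$ from which $f$ came. By Lemma~\ref{lem:register}(a), that clause came from a clause $B$ of $\Ts_n$, and every position that falsifies $f$ has register values that falsify $B$.

Since $\val(\lambda(A))|_J\in\cH$, some variable $z_i$ of $B$ has $i\notin J$. Let $q$ write the opposite value to register $i$, and call the new state $\lambda'$. Then $\val(\lambda')$ satisfies $B$. But the write avoids $J$, so $\lambda'=\lambda(A[y])$ for some $y\in C_q(f,A)\cap U_q$. The position $A[y]$ falsifies $f$ by Lemma~\ref{lem:class}, so $\val(\lambda')$ falsifies $B$. This is a contradiction.
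\end{proof}

\section{The Proof of the Pointer Lemma}\label{sec:pointer}

Write $\Omega=\Omega_q$, and let $\mu$ be the uniform measure on $\Omega$. The parameters $\tau$, $\eta$ and $m$ are those of~\eqref{eq:params}.

A \emph{triple} $(e,\xi,\sigma)$ asserts that slot $(e,\xi)$ holds the symbol $\sigma\in\Sigma_e$. A \emph{term} is a set of triples with at most one triple for each cell. For a term $h$, let $[h]$ be the set of $y\in\Omega$ that satisfy all its triples. A term \emph{agrees with $x$} if $\xi=x_e$ in each of its triples. A fixed term of size $k$ agrees with a random $x$ with probability $m^{-k}$.

Let $Y\subseteq\Omega$ and let $I$ be a set of cells. A term is \emph{missing for $(Y,I)$} if its cells are exactly those of $I$ and no member of $Y$ satisfies it.

\begin{lemma}\label{lem:cover}
If $\mu(Y)\ge2^{-\tau}$, then for every $I$ there is a family $\cG(Y,I)$ of nonempty terms on cells of $I$ such that every missing term contains one of them and
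\[
\sum_{g\in\cG(Y,I)}\eta^{|g|}\le1/2 .
\]
\end{lemma}

\begin{proof}
Let $\cF$ be the family of missing terms, viewed as sets of triples. They have size at most $c$, and they are nonempty because $Y$ is nonempty. It suffices to show that $\cF$ is $\eta$-small. Indeed, a family $\cG$ that witnesses this cannot contain the empty set, and we may discard its members that lie in no missing term.

Suppose that $\cF$ is not $\eta$-small. Take the union of $\tau+1$ independent random sets as in Theorem~\ref{thm:pp}. This union contains each triple independently with probability at most $(\tau+1)\kappa\eta\log c=1/D$. Hence a random set that contains each triple independently with probability $1/D$ contains a member of $\cF$ with probability at least $1-2^{-\tau-1}$.

Now change this random set one slot at a time. At the current slot, replace the independent choices by a single triple with a uniformly random symbol. We claim that this does not decrease the probability of containing a member of $\cF$.

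To see this, fix the triples chosen at all other slots, and suppose that they do not already contain a member of $\cF$. Each member has at most one triple at the current slot $(e,\xi)$. So there is a set $B\subseteq\Sigma_e$ such that a member is completed exactly when a symbol of $B$ is chosen at this slot. Before the change this has probability at most $|B|/D$, and afterwards it has probability $|B|/|\Sigma_e|\ge|B|/D$. This proves the claim.

After all slots have been changed, the random set describes a uniform $y\in\Omega$. So a uniform $y$ satisfies some missing term with probability at least $1-2^{-\tau-1}$. No such $y$ is in $Y$, which contradicts $\mu(Y)\ge2^{-\tau}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pointer}]
{\bf Pruning.} Start with $U=\Omega$. While there are $Y\in\cY$ and a term $h$ of size at most $w$ with
\[
0<\mu(Y\cap U\cap[h])<2^{-\tau},
\]
delete $Y\cap U\cap[h]$ from $U$. Each pair $(Y,h)$ is used at most once, and there are at most $2^{w+2}(cmD+1)^w\le2^{\tau-1}$ pairs. So at the end $\mu(U)\ge1/2$. Moreover, for $Y\in\cY$ and $|h|\le w$, the set
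\[
Y_h=Y\cap U\cap[h]
\]
is empty or has measure at least $2^{-\tau}$. Fix a family $\cG(\cdot,\cdot)$ for every pair to which Lemma~\ref{lem:cover} applies. None of these choices depends on $x$. Put $\theta=D/(\eta m)$, so that $\theta\le1/(8Q)$.

\medskip\noindent
{\bf Part (a).} Let $I$ be the set of all cells. If $U_x\ne\Lambda_q$, then some missing term for $(U,I)$ agrees with $x$, and hence some member of $\cG(U,I)$ does. The probability of this is at most
\[
\sum_{g\in\cG(U,I)}m^{-|g|}\le\frac1{\eta m}\sum_{g\in\cG(U,I)}\eta^{|g|}\le\frac1{4Q}.
\]

\noindent
{\bf Part (b).} Fix $Y\in\cY$. Given $x$, we build a decision tree for $(Y\cap U)_x$. At a node of the tree, record the answers so far as a term $h$, with the triple $(e,x_e,\sigma)$ for each cell $e$ that was answered $\sigma$. Let $I$ be the set of cells not yet queried. There are three cases.
\begin{enumerate}
\item If $Y_h$ is empty, reject.
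\item If $Y_h$ is nonempty and no member of $\cG(Y_h,I)$ agrees with $x$, accept.
\item Otherwise, take the first $g\in\cG(Y_h,I)$ that agrees with $x$. If $|h|+|g|\le w$, query all cells of $g$ and continue. If not, the construction \emph{fails}.
\end{enumerate}
Rejection is correct, since no member of $Y\cap U$ is consistent with the answers. In the second case no missing term for $(Y_h,I)$ agrees with $x$. So every choice of symbols for the cells of $I$ is realized by a member of $Y_h$, and acceptance is correct. Thus, unless the construction fails on some branch, it gives the required tree.

A failing branch is described by a sequence $g_1,\beta_1,\dots,g_{k-1},\beta_{k-1},g_k$, where $\beta_j$ lists the answers for the cells of $g_j$. The terms $g_j$ are nonempty and have disjoint sets of cells. The first $k-1$ of them have total size at most $w$, so $k\le w+1$. All $k$ have total size at least $w+1$.

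The family from which $g_j$ is drawn is determined by the earlier entries of the sequence, without further reference to $x$. A given sequence can occur only if every $g_j$ agrees with $x$. This has probability
\[
\prod_{j=1}^k m^{-|g_j|}=\prod_{j=1}^k\Bigl(\frac{\theta\eta}{D}\Bigr)^{|g_j|}\le\theta^{w+1}\prod_{j=1}^k\Bigl(\frac{\eta}{D}\Bigr)^{|g_j|}.
\]
For fixed $k$, sum the last product over all sequences, starting from the final entry. There are at most $D^{|g_j|}$ choices of $\beta_j$, and each sum of $\eta^{|g_j|}$ over a family $\cG$ is at most $1/2$. So the sum is at most $1$, and the construction fails for $Y$ with probability at most $(w+1)\theta^{w+1}$.

The probability that it fails for some $Y\in\cY$ is therefore at most
\[
2^{w+2}(w+1)(8Q)^{-(w+1)}\le\frac{(w+1)\,2^{-2w-1}}{Q}\le\frac1{4Q}.
\]
Together with part (a), this proves the lemma.
\end{proof}

\section{Short Refutations with Many Orderings}\label{sec:upper}

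\begin{theorem}\label{thm:upper}
The CNF $\Ind_{n,R}$ has a tree-like OBDD refutation of size $(nR)^{O(1)}$ that uses at most $|\FF|^2=(nR)^{O(1)}$ orderings.
\end{theorem}

\begin{proof}
For each selector value $s$, we derive the line ``the selector is not $s$'' in an ordering chosen for $s$. These lines are then reordered to one common ordering and conjoined. All the partial conjunctions depend only on the selector bits, so they have size $O(|\FF|^2)$, and the last one is false. Fix $s$, and identify each data variable with its pool variable under $\sigma_s$.

\medskip\noindent
{\bf The ordering.} The selector bits come first, and then the registers one after another. Within register $i$, take the writers $q=1,\dots,Q$ in turn. For each $q$, list the pointer $(i,q)$ and its data variables. Then, for $a=1,\dots,Q$, list the pointer $(i,q,a)$ and its data variables. The data variables of one pointer are listed lexicographically in $(u,\xi,\ell)$, with veto variables in increasing order of their owner. Unused pool variables come last.

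\medskip\noindent
{\bf Statistics.} A \emph{statistic} is a function of the assignment that can be computed in one pass along this ordering with polynomially many memory states. Any Boolean function of a bounded number of statistics has an OBDD of polynomial size.

By remembering the most recent pointer, a pass can read the value of each variable of $V$ in turn. So the following are statistics, where $\bot$ means that no such object exists.
\begin{enumerate}
\item The value of a given pointer, and for a given $u\in V$ the least $\ell$ with $(u,x(u),\ell)=1$, or $\bot$.
\item $\tok(i,q)$, the first token held by $q$ in register $i$, or $\bot$.
\item For given $i,q,a$, the least $p$ with $v^i_{p,q,a}=1$, or $\bot$.
\item $\win(i,j)$, the least $q\le j$ such that $\tok(i,q)\ne\bot$ and no writer $p\le j$ vetoes the name in $\tok(i,q)$, or $\bot$.
\item For given $k$, whether the sum of the first $k$ equations of Theorem~\ref{thm:tseitin} holds. Here $z_i$ is interpreted as the bit in the first token of $\win(i,Q)$, or as $0$ if $\win(i,Q)=\bot$.
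\end{enumerate}
For the fourth item, note that the token variables of $q$ precede the vetoes against $q$. The fifth needs only a running parity in addition.

\medskip\noindent
{\bf A search tree.} We describe a tree that queries statistics and finds a false clause of $\Ptr$.

\emph{Stage 1.} For $k=1,2,\dots$, ask whether the sum of the first $k$ equations holds, and stop at the first negative answer. There is one, because the full sum is $0=1$. The last two answers imply that equation $k$ is false (for $k=1$, the last answer does). Query $\win(i,Q)$ for its three registers. If none of these is $\bot$, query the first tokens of the three winners. This identifies a clause of type 4 that is false in the state read from the assignment, and we go to Stage 3.

\emph{Stage 2.} Otherwise $\win(i,Q)=\bot$ for a known $i$. For $j=1,2,\dots$, ask whether $\win(i,j)=\bot$, and stop at the first positive answer. Query $\tok(i,j)$. If it is $\bot$, a clause of type 1 is false.

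If instead $\tok(i,j)=(a',b')$, then $j\ge2$. Query $q=\win(i,j-1)$, its first token $(a,b)$, and the least $p$ that vetoes the name $a'$ of $j$. Since $\win(i,j)=\bot$, writer $j$ vetoes the name $a$ of $q$, and $p<j$. If $p=q$, a clause of type 2 is false. If $p\ne q$, then $p$ does not veto the name $a$ of $q$, because $q=\win(i,j-1)$. In that case a clause of type 3 is false, for the writers $p,j,q$.

\emph{Stage 3.} We now know a false clause $\Gamma$ of $\Reg$. Query its pointers, and query the least true copy of each variable negated in $\Gamma$. This identifies a false clause of $\Ptr$.

Each of the two scans is a single path, and every branch has a bounded number of other queries. So the tree has polynomially many nodes.

Label each node with the conjunction of the answers leading to it, keeping only the last two answers of each scan. A label then involves a bounded number of statistics. The label of a node, together with an answer, implies the label of the corresponding child. The label of a leaf implies that its clause is false. A node whose label is contradictory may be made a leaf and given any clause.

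\medskip\noindent
{\bf The derivation.} Working up from the leaves, we derive for each node the line
\[
(\text{the selector is }s)\ \rightarrow\ \neg(\text{label of the node}).
\]
At a leaf, this is a weakening of a clause of $\Ind$. At an inner node, conjoin the lines of the children one at a time. After the first $k$ children, weaken to the statement that, if the selector is $s$ and the label of the node holds, then the answer to its query is not among the first $k$. After the last child, this is the required line. Every line has polynomial size and is used once. The root has the empty label, so its line says that the selector is not $s$.
\end{proof}

\section{Debriefing}

The number of orderings enters the lower bound only through the need for one writer and one private region per triple of orderings. The number of reordering steps plays no role. Time-stamps are reused, so a writer can return to a register any number of times, and the adversary incurs no loss when he passes from one region to another.

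This also marks the limit of the method. The regions must be disjoint, so there cannot be more of them than there are variables. With overlapping regions, a move in one region could take the adversary out of the pruned set of another, and Lemma~\ref{lem:handover} would no longer follow.

We made no attempt to control the polynomial size of $\Ind$, whose degree is large. Most of it comes from the number $L$ of copies in Lemma~\ref{lem:regions}. For the three standard rules, one writer per pair of orderings would already suffice, since no such inference involves more than two.

\end{document}
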